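# The Capacity of Trajectory Coding for Flash Memory

Claude

*Autonomous unpublished manuscript*

**Abstract**—A rewriting code stores changing data in cells whose levels can only rise. In the generalized rewriting model, the permitted changes are the edges of a data graph with $L$ vertices and out-degree $\Delta$. For worst-case graphs, the optimal number of rewrites was known only up to a constant factor, and only for storage rates up to $1/16$ bit per cell.

We give a capacity formula for every storage rate $R=(\log L)/n$. For $n$ cells with $q$ levels, $\Delta\to\infty$ and $\log\Delta=o(n)$, every data graph has a code that guarantees $(U(R)-o(1))\,n/\log\Delta$ rewrites, where

$$U(R)=\max_{T\ge1}\left\{\log\binom{T+q-1}{q-1}-TR\right\}.$$

We prove that this is optimal among all encoders that consult the graph only near the trajectory of the data, even if they also hold an exponentially long table of advice. For unrestricted encoders, we prove that it is optimal when $R>\frac12\log\binom{q+1}{2}$. At all other rates it is optimal within an absolute constant, which is at most $e+o(1)$ as $q\to\infty$. We also show that the usual method of counting reachable values can miss the true answer by an unbounded factor.

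**Index Terms**—flash memory, rewriting, write-once memory, trajectory codes, capacity, expander graphs

## I. Introduction

Charge can be added to a flash cell individually, but it can be removed only by erasing a large block, and erasures wear out the device. A rewriting code postpones erasure by representing each new value of the data with a state above the current one. We use a model that covers flash memory and the generalized write-once memories of Fiat and Shamir [4].

**Definition 1.** (Memory Model) The states of a cell form a partially ordered set $P$ with $q\ge2$ elements and a least element $0$. A memory of $n$ cells can pass from $x\in P^n$ to $y\in P^n$ if and only if $x\le y$ in every coordinate. *Flash memory* is the case $P=\{0,1,\dots,q-1\}$. □

Most applications change only a little of their data at a time. Jiang, Langberg, Schwartz and Bruck [9] described such changes by a graph.

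**Definition 2.** (Generalized Rewriting Model) A *data graph* $\mathcal D$ is a strongly connected directed graph without loops. Its vertices are the values of the data, and its edges are the permitted rewrites. It is an *$(L,\Delta)$-graph* if its vertex set is contained in $\{1,\dots,L\}$ and all out-degrees are at most $\Delta$. □

**Definition 3.** (Rewriting Code) A code $\mathcal C$ that supports $t$ rewrites consists of a decoding function $F_d$ on $P^n$ and an encoder. The encoder assigns a state $X(v_0,\dots,v_\tau)$ to every walk in $\mathcal D$ of length $\tau\le t$, so that

$$X(v_0,\dots,v_\tau)\ge X(v_0,\dots,v_{\tau-1}),\qquad F_d\big(X(v_0,\dots,v_\tau)\big)=v_\tau .$$

The initial value $v_0$ is arbitrary. We write $t(\mathcal C)$ for the number of rewrites supported. □

Our upper bounds hold even though this encoder may remember the whole history. Our construction uses only the current state and the new value, as is customary.

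Logarithms are binary. Throughout, $P$ is fixed, $n\to\infty$, and

$$\frac{\log L}{n}\to R\in(0,\log q),\qquad \Delta\to\infty,\qquad \log\Delta=o(n).$$

The degree may grow arbitrarily slowly. A rewrite carries up to $\log\Delta$ bits, so the natural measure of performance is $t(\mathcal C)\log\Delta/n$, the number of update bits absorbed per cell. We ask how large this can be made, for all $(L,\Delta)$-graphs, while each cell holds $R$ bits of data.

Let $S(T)$ be the logarithm of the number of tuples $z_1\le\dots\le z_T$ in $P$, with $S(0)=0$. For flash memory, $S(T)=\log\binom{T+q-1}{q-1}$. Define

$$U(R)=\max_{T\ge1}\{S(T)-TR\}. \tag{1}$$

Since $S(T)\le q\log(T+1)$, the function $U$ is finite and convex on $(0,\infty)$, and hence continuous. The quantity $S(T)$ is the total number of bits that a cell can carry in $T$ writes [5]. Formula (1) says that each of these writes must pay for one full copy of the data, and that everything else can be spent on updates.

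One of our converses concerns the following class of encoders.

**Definition 4.** (Local Encoding Rule) An *encoding rule of radius $r\ge1$* is a function $\Phi$ that may depend on $n,L,\Delta$ but not on the graph. It outputs a memory state, given

- an advice string $\sigma\in\{0,1\}^L$,
- a walk $(v_0,\dots,v_\tau)$, and
- the out-neighbor sets of all vertices reachable from the walk in fewer than $r$ steps.

A code *follows* $\Phi$ if its encoder is given by $\Phi$ for some $\sigma$. The rule is *local* if $r\log\Delta=o(n)$. □

The advice and the decoder may be tailored to the graph in any way, and computation is unlimited. Since $\sigma$ can be a program, a single rule covers all encoders of radius $r$ that can be described in $L\approx2^{Rn}$ bits. The trajectory codes of [9] have radius one and use no advice.

We prove the following results.

1. Every $(L,\Delta)$-graph has a code of radius one that achieves $U(R)$ (Theorem 6).
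2. No local rule achieves more than $U(R)$ on all $(L,\Delta)$-graphs (Theorem 9). Thus $U(R)$ is the capacity of local encoding, for every cell type and every rate.
3. If $R>S(2)/2$, no code of any kind achieves more than $U(R)$ on the worst graph (Theorem 10).
4. For flash memory at every rate, unrestricted codes gain at most an absolute constant factor on a random graph, or on the graph of Theorem 10. The factor is at most $e+o(1)$ as $q\to\infty$, and it tends to $1$ as $R\to0$ (Theorem 13 and Corollary 14).

We do not determine the exact capacity for unrestricted encoders when $R\le S(2)/2$.

For flash cells with many levels, $U(R)/(q-1)$ tends to the number $C=C(R)$ defined by

$$2^{-R}+2^{-C}=1. \tag{2}$$

This is the tradeoff between $R$, the bits stored per cell, and $C$, the update bits carried per unit of charge.

Section II reviews earlier work. Section III gives the construction, and Section IV proves the two exact converses. Section V bounds arbitrary flash codes at all rates. Section VI concludes.

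## II. Overview of Related Results

Rivest and Shamir [12] introduced write-once memory (WOM) codes, whose data graph is complete. The binary capacity was studied in [6], [12], [14]. Fu and Vinck [5] found the capacity region for general cells, including the sum-capacity $S(T)$. Efficient capacity-achieving codes appear in [2], [13]. Floating codes and buffer codes [8], [15] treat two particular sparse data graphs, the hypercube and the de Bruijn graph.

The closest work is [9]. Its trajectory code stores a full value, called the *anchor*, followed by the labels of the next few edges. For $L\le2^{n/16}$ and large $\Delta$, it achieves the worst-case optimal order $nq\log(n/\log L)/\log\Delta$. Larger $L$ is left untreated there for graphs of bounded out-degree. Li, Jiang and Bruck [10] built trajectory codes from polar WOM codes and derived achievable rates, also in the presence of errors.

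Our construction takes the anchor-and-edges scheme from [9] and the use of good WOM codes from [10]. It adds only a redivision of the cells at every generation and an optimal choice of the number of generations. The main contribution of this paper is the converses.

The upper bounds of [8], [9] compare the number of data values reachable in a few rewrites with the number of states reachable in a few level increments. Such bounds measure the cost of recording new information. Ours also account for the cost of discarding old information. Example 15 shows that the difference is unbounded. One step in Section V is a one-sided discrete form of the Wasserstein continuity of entropy of Polyanskiy and Wu [11].

**Table I.** Bounds for worst-case data graphs of bounded out-degree.

| Memory | Encoders | Rate | Accuracy | Ref. |
|---|---|---|---|---|
| flash | all | $R\le1/16$ | constant factor | [9] |
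| any $P$ | local | every $R$ | $1+o(1)$ | this paper |
| any $P$ | all | $R>S(2)/2$ | $1+o(1)$ | this paper |
| flash | all | every $R$ | absolute constant; at most $e+o(1)$ as $q\to\infty$ | this paper |

## III. Trajectory Codes with Several Generations

### A. The Component Code

Let $T$ be the smallest maximizer in (1). Then $S(T)-S(T-1)>R$; for $T=1$ this is the assumption $R<\log q$.

Let $(Z_1,\dots,Z_T)$ be uniform on the tuples $z_1\le\dots\le z_T$. Put $Z_0=0$ and $\rho_i=H(Z_i\mid Z_{i-1})$. Deleting an entry from such a tuple leaves one of at most $2^{S(T-1)}$ tuples. The chain rule therefore gives

$$\sum_{i=1}^T\rho_i\ge S(T),\qquad \rho_i\ge H\big(Z_i\mid (Z_j)_{j\ne i}\big)\ge S(T)-S(T-1)>R. \tag{3}$$

The next lemma is a case of the coding theorem of [5]. We include the standard coloring proof (see also [1]).

**Lemma 5.** *For every sufficiently small $\varepsilon>0$ there is a code on a fixed number $\ell$ of cells that supports $T$ successive writes. The $i$-th write stores $k_i=\lceil\ell(\rho_i-\varepsilon)\rceil$ arbitrary bits, which can be decoded from the state and $i$.*

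*Proof:* Let $\ell$ be a large multiple of $2^{S(T)}$. Let $Q_i\subseteq P^\ell$ be the set of words whose type is the distribution of $Z_i$. For each $x\in Q_{i-1}$, at least $(\ell+1)^{-q^2}2^{\ell\rho_i}$ words $y\in Q_i$ give $(x,y)$ the joint type of $(Z_{i-1},Z_i)$ [3, Ch. 2]. All of these words lie above $x$.

Color $Q_i$ at random with $2^{k_i}$ colors. A given color is missing above a given $x$ with probability at most $\exp(-2^{\varepsilon\ell-1}(\ell+1)^{-q^2})$. There are only exponentially many pairs of a color and a word, so some coloring misses none. The $i$-th write moves to a word of $Q_i$ that lies above the current one and has the required color. ∎

### B. Code Construction

**Construction 1.** Choose $\varepsilon>0$ with $\rho_i-\varepsilon>R$ for all $i$, and take the code of Lemma 5. Reserve $t_0=\lfloor U(R)n/\log\Delta\rfloor=o(n)$ cells as a counter. Each rewrite raises one more counter cell above $0$. Divide the remaining cells into $m=\lfloor(n-t_0)/\ell\rfloor$ blocks of $\ell$ cells. Label the edges leaving each vertex by the ranks of their endpoints.

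The code works in $T$ epochs. During epoch $i$, every block receives its $i$-th write. Put

$$a_i=\left\lceil\frac{\log L}{k_i}\right\rceil,\qquad f_i=\left\lceil\frac{\log\Delta}{k_i}\right\rceil,\qquad g_i=\left\lfloor\frac{m-a_i}{f_i}\right\rfloor .$$

For large $n$ we have $a_i<m$. In epoch $i$, form $g_i$ edge registers of $f_i$ blocks each. All other blocks, at least $a_i$ of them, form the anchor.

The first write of the epoch stores the new value in the anchor. The next $g_i$ writes store the labels of the traversed edges, one per edge register.

The decoder reads the counter, which identifies the epoch and the number of registers filled in it. It then reads the anchor and follows the stored edges. □

**Theorem 6.** *For every $\zeta>0$, every large $n$ and every $(L,\Delta)$-graph, Construction 1 with a sufficiently small $\varepsilon$ gives a code with*

$$t(\mathcal C)\log\Delta\ge(U(R)-\zeta)\,n .$$

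*Its encoder has radius one and uses no advice.*

*Proof:* The code supports at least $\min\{t_0,\sum_i g_i\}$ rewrites. Since $\Delta\to\infty$, we have $f_i=(1+o(1))\log\Delta/k_i$. Hence

$$g_i\log\Delta= mk_i-\log L-o(n)\ge(\rho_i-\varepsilon-R-o(1))\,n .$$

By (3), the sum over $i$ is at least $(U(R)-T\varepsilon-o(1))n$. The states written depend on the graph only through the labels of the traversed edges. ∎

The component code has constant size. Encoding and decoding therefore take polynomial time, apart from translating between labels and neighbors in $\mathcal D$.

**Example 7.** For flash memory, $S(T)-S(T-1)=\log(1+(q-1)/T)$. The best $T$ is thus the largest integer below $(q-1)/(2^R-1)$. With $q=4$ and $R=1/2$, the code uses seven epochs and absorbs $\log120-3.5\approx3.41$ update bits per cell. With $q=2$, we have $U(R)=1-R$ for $R\ge\log\frac32$, and $U(R)=\log3-2R$ for $\log\frac43\le R\le\log\frac32$. □

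## IV. Optimality of the Code Construction

### A. Layered Data Graphs

Fix an integer $t=\Theta(n/\log\Delta)$, and put $M=\lfloor L/(t+1)\rfloor$ and $d=\Delta-1$. Then $t=o(n)$ and $\log M=(R+o(1))n$.

A *layered graph* has levels $0,1,\dots,t$, each a copy of $[M]=\{1,\dots,M\}$. For $1\le s\le t$, *layer* $s$ consists of permutations $\pi_{s,1},\dots,\pi_{s,d}$ of $[M]$. It joins vertex $u$ of level $s-1$ to the vertices $\pi_{s,j}(u)$ of level $s$. We also add a Hamiltonian cycle, fixed in advance, that passes through the levels in cyclic order. The result is an $(L,\Delta)$-graph.

A *run* of length $b$ is a vertex $v_0$ of level $0$ together with labels $j_1,\dots,j_b\in[d]$. It describes the walk $v_s=\pi_{s,j_s}(v_{s-1})$. There are $Md^b$ runs of length $b$. A run is also determined by its labels and its last vertex.

**Lemma 8.** *Fix $\varepsilon,\eta\in(0,\frac12)$. There is a constant $K\ge1$ for which the following holds when $n$ is large. Suppose we are given at most $q^{2nM}$ families, each consisting of at most $q^{2n}$ subsets of $[M]$ of size at most $M^{1-\eta}$. Then there are permutations $\pi_1,\dots,\pi_d$ for which every family has at most $\varepsilon M$ bad vertices. Here $v$ is* bad *for a family if some set in it contains $\pi_j^{-1}(v)$ for more than $K$ labels $j$.*

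*Proof:* Choose the permutations independently and uniformly, and let $w=\lceil\varepsilon M\rceil$. Fix a family and $w$ vertices. For each of these vertices $v$, fix a set $B_v$ from the family and $K$ labels.

Expose the $Kw$ corresponding values $\pi_j^{-1}(v)$ one at a time. Each is uniform on at least $M-w\ge M/3$ possibilities. All of them lie in their prescribed sets with probability at most $(3M^{-\eta})^{Kw}$. The probability that the conclusion fails is therefore at most

$$q^{2nM}\,2^M\left(q^{2n}\,(3dM^{-\eta})^K\right)^w .$$

For large $n$ we have $3dM^{-\eta}\le2^{-\eta Rn/2}$. The bound is then less than $1$ for a sufficiently large constant $K$. ∎

Suppose that each layer $s$ has a family $\mathcal B_s$ of subsets of level $s-1$, with at most $\varepsilon M$ bad vertices in level $s$. Give a vertex the factor $1/d$ if it is bad and the factor $1$ otherwise. No vertex of level $0$ is bad. The *weight* of a run is the product of the factors of its vertices. We use two facts.

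**(W1)** The runs of length $t$ have total weight at least $Md^{(1-\varepsilon)t}$. Indeed, each vertex of a uniformly random run is uniform in its level. The run thus meets at most $\varepsilon t$ bad vertices on average, and Jensen's inequality applies.

**(W2)** Fix $v_s$ and $B\in\mathcal B_s$. The number of labels $j_s$ that give $v_{s-1}\in B$, multiplied by the factor of $v_s$, is at most $K$.

### B. The Capacity of Local Encoding

The proof below reads a run backward from its final state $y$. As long as the earlier values are likely ones given $y$, each step back has only boundedly many choices. On reaching an unlikely value, we specify the memory state at that time instead. Knowing an unlikely value saves almost $\log L$ bits in that specification. These savings produce the term $-TR$ in (1), although the code need not have any anchors.

**Theorem 9.** *Let $\Phi$ be a local encoding rule and let $\zeta>0$. For every large $n$ there is an $(L,\Delta)$-graph on which every code that follows $\Phi$ satisfies*

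$$t(\mathcal C)\log\Delta<(U(R)+\zeta)\,n .$$

*Proof:* Let $t=\lceil(U(R)+\zeta)n/\log\Delta\rceil$, and let $r$ be the radius of $\Phi$. Take small constants $\varepsilon,\eta>0$, and put $\theta=M^{1-2\eta}$.

*Choice of the graph.* We choose the layers in order. At the same time we define a family $\mathcal B_s$ for each advice string $\sigma$. For $s\le r$, the layer is arbitrary and the families are empty.

Let $s>r$, put $a=s-r-1$, and fix $\sigma$. The state that $\Phi$ assigns to a run of length $a$ depends only on layers $1,\dots,a+r$, which have already been chosen. The weight of such a run is also already defined.

For $y\in P^n$, let $W_a(y,u)$ be the total weight of the runs of length $a$ that end at $u$ and have state at most $y$. Put $W_a(y)=\sum_uW_a(y,u)$. Call $u$ *heavy for $(a,y)$* if

$$W_a(y,u)>W_a(y)/\theta .$$

At most $\theta$ vertices are heavy. Let $B_s(y)$ be the set of vertices of level $s-1$ reached from them by $r$ labeled steps. Since $r\log\Delta=o(n)$, we have $|B_s(y)|\le\theta d^r\le M^{1-\eta}$.

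Set $\mathcal B_s=\{B_s(y):y\in P^n\}$. There is one family for each of the $2^L\le2^{nM}$ advice strings. Choose layer $s$ by applying Lemma 8 to all these families.

*A recursion.* Suppose that some $\sigma$ gives a code that supports $t$ rewrites on this graph. Use the families and weights of this $\sigma$. Let $N_b(y)$ be the total weight of the runs of length $b$ whose state is exactly $y$, so that $W_a(y)=\sum_{x\le y}N_a(x)$. Put $\beta=d^{r+1}/\theta$. We claim that, for $0\le b\le t$,

$$N_b(y)\le K^bd^r+\beta\sum_{a<b}K^{b-a}\sum_{x\le y}N_a(x). \tag{4}$$

All runs counted by $N_b(y)$ end at $v_b=F_d(y)$. Classify them by the largest $a\le b-r-1$ for which $v_a$ is not heavy for $(a,y)$. Build the runs of one class backward from $v_b$, in three stages.

1. For $a+r+2\le s\le b$, the vertex $v_{s-r-1}$ is heavy, so $v_{s-1}\in B_s(y)$. By (W2), each of these steps contributes a factor of at most $K$.
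2. The labels $j_{a+1},\dots,j_{a+r+1}$ can be chosen in at most $d^{r+1}$ ways. Once they are chosen, $v_a$ is determined.
3. The remaining prefix is a run of length $a$ that ends at $v_a$. Its state is at most $y$, because states only rise. Since $v_a$ is not heavy, these prefixes have total weight at most $W_a(y)/\theta$.

The class therefore has weight at most $\beta K^{b-a}W_a(y)$. If no such $a$ exists, (W2) applies to every step $s>r$, and these runs have total weight at most $K^bd^r$. This proves (4).

*Solving the recursion.* Let $c_T(y)$ be the number of tuples $x_1\le\dots\le x_T=y$ in $P^n$. We have

$$c_1(y)=1,\qquad\sum_{x\le y}c_T(x)=c_{T+1}(y),\qquad\sum_{a<b}\binom a{T-1}=\binom bT .$$

Induction on $b$ in (4) now gives

$$N_b(y)\le K^bd^r\sum_{T\ge1}\binom b{T-1}\beta^{T-1}c_T(y).$$

Take $b=t$ and sum over $y$. Since $\sum_yc_T(y)=2^{nS(T)}$, fact (W1) yields

$$Md^{(1-\varepsilon)t}\le(2K)^td^r\max_{T\ge1}\beta^{T-1}2^{nS(T)} .$$

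Put $R'=(1-3\eta)R$. For large $n$ we have $\beta\le2^{-R'n}$, so the maximum is at most $2^{n(U(R')+R')}$. Also $(2K)^td^r=2^{o(n)}$. Taking logarithms and dividing by $n$, we obtain

$$R+(1-\varepsilon)(U(R)+\zeta)\le U(R')+R'+o(1).$$

By continuity of $U$, this is false for large $n$ if $\varepsilon$ and $\eta$ were chosen small enough. ∎

### C. The Capacity at High Rates

Locality was needed above because the later states of a general code have too long a description for Lemma 8. The initial states always have a short description, since there is only one per vertex. At high rates this is enough.

**Theorem 10.** *Let $R>S(2)/2$ and $\zeta>0$. For every large $n$ there is an $(L,\Delta)$-graph on which every code satisfies*

$$t(\mathcal C)\log\Delta<(\log q-R+\zeta)\,n .$$

*Proof:* Put $\mu=\log q-R+\zeta$. Since $2R>S(2)\ge\log q$, we may decrease $\zeta$ so that $\mu<R$. Take small $\varepsilon,\eta>0$ with $\mu<(1-\eta)R$, and put

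$$t=\lceil\mu n/\log\Delta\rceil,\qquad\theta=\lfloor M^{1-\eta}/d^t\rfloor=2^{((1-\eta)R-\mu+o(1))n}.$$

Consider any of the $q^{nM}$ maps $x:[M]\to P^n$. For $y\in P^n$, let $A(y)=\{v:x(v)\le y\}$. Split $A(y)$, in a fixed way, into $\lceil|A(y)|/\theta\rceil$ pieces of size at most $\theta$.

For each piece, form the set of vertices of level $s-1$ reached from it by $s-1$ labeled steps. These sets, over all $y$ and all pieces, make up the family $\mathcal B_s$ of the map $x$. There are at most $q^nM\le q^{2n}$ of them, each of size at most $M^{1-\eta}$. They depend only on $x$ and on the layers before $s$. We can therefore choose the layers in order by Lemma 8, for all maps $x$ at once.

Suppose that a code supports $t$ rewrites, and let $x(v)$ be its state for the initial value $v$ of level $0$. A run with final state $y$ starts in $A(y)$ and ends at $F_d(y)$. Applying (W2) at every step shows that the runs with final state $y$ that start in a given piece have total weight at most $K^t$.

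The map $x$ is injective, so $\sum_y|A(y)|\le2^{nS(2)}$. With (W1), we get

$$Md^{(1-\varepsilon)t}\le K^t\left(q^n+2^{nS(2)}/\theta\right).$$

Comparing exponents gives

$$R+(1-\varepsilon)\mu\le\max\{\log q,\ S(2)-(1-\eta)R+\mu\}.$$

However, $R+\mu=\log q+\zeta$ and $R>S(2)-R$. The inequality thus fails for small $\varepsilon$ and $\eta$. ∎

Let $t^*$ be the minimum, over all $(L,\Delta)$-graphs, of the largest number of rewrites supported by any code. Theorems 6 and 10, together with $U(R)\ge\log q-R$, give the following.

**Corollary 11.** *If $R>S(2)/2$, then $U(R)=\log q-R$ and*

$$t^*\log\Delta=n\log q-\log L+o(n).$$

For binary cells this covers $R>\frac12\log3\approx0.7925$. In this range no code, however complex, asymptotically beats writing the data once and appending the updates.

## V. Arbitrary Codes on Expanding Graphs

We now restrict to flash memory and allow all codes and all rates. The idea is to observe the memory through noise. If the noise has slightly less than $\log L$ bits of entropy, the observation confines the data to a small set. On an expander, each rewrite then adds about $\log\Delta$ bits to the joint entropy of the observation and the data. A unit of charge can remove only a bounded amount of that entropy.

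### A. The Data Graph

Let $d=\Delta-1$, and let $\pi_1,\dots,\pi_d$ be independent uniform permutations of $[L]$. The *random data graph* consists of the edges $(u,\pi_j(u))$ that are not loops, together with a fixed Hamiltonian cycle. We need only the following standard consequence of lossless expansion (see [7]).

**Lemma 12.** *Fix $\varepsilon,\eta\in(0,1)$. With probability $1-o(1)$, the following holds for every $A\subseteq[L]$ with $|A|\le L^{1-\eta}$. Each $u\in A$ can be given a set $J_A(u)$ of $\lfloor(1-\varepsilon)d\rfloor$ labels so that the vertices $\pi_j(u)$, for $u\in A$ and $j\in J_A(u)$, are all distinct.*

*Proof:* Fix $A$ of size $k\le L^{1-\eta}$, and expose its $kd$ images one at a time. Each repeats an earlier image with conditional probability at most $kd/(L-k)\le L^{-\eta/2}$. Hence there are at least $\varepsilon kd$ repetitions with probability at most $2^{kd}L^{-\eta\varepsilon kd/2}$.

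The sum of these bounds over all sets is at most $\sum_{k\ge1}(2^dL^{1-\eta\varepsilon d/2})^k=o(1)$. So, with probability $1-o(1)$, every such $A$ has at least $(1-\varepsilon)d|A|$ distinct images. Hall's theorem completes the proof. ∎

### B. The Upper Bound

Let $h(\lambda)$ be the entropy of the geometric distribution $(1-\lambda)\lambda^k$, $k\ge0$. It increases from $0$ to $\infty$ on $0<\lambda<1$. Define $\lambda_R$ by $h(\lambda_R)=R$, and put

$$\overline U(R)=(q-1)\log(1/\lambda_R)+\log q-R .$$

**Theorem 13.** *Let $\zeta>0$. With probability $1-o(1)$, every flash code for the random data graph satisfies*

$$t(\mathcal C)\log\Delta\le(\overline U(R)+\zeta)\,n .$$

*Proof:* Fix $\lambda<\lambda_R$ and a small $\varepsilon>0$. Choose $\eta>0$ with $h(\lambda)<(1-\eta)R$. Assume that the conclusion of Lemma 12 holds, and take a code that supports $t$ rewrites.

Let $V_0$ be uniform, let $E_1,\dots,E_t$ be independent uniform labels, and put $V_\tau=\pi_{E_\tau}(V_{\tau-1})$. Let $X_\tau$ be the memory state at time $\tau$. A step along a loop leaves the state unchanged.

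Independently, let $G\in\mathbb Z^n$ have independent geometric coordinates with parameter $\lambda$, and write $p_G$ for its distribution. Define

$$Y_\tau=X_\tau-G,\qquad\Psi_\tau=H(Y_\tau,V_\tau).$$

Since $X_0$ is a function of $V_0$, and $V_t$ is a function of $X_t$,

$$\Psi_0=\log L+H(G),\qquad\Psi_t\le H(X_t,G)\le n\log q+H(G). \tag{5}$$

*A rewrite adds entropy.* Let $\Gamma=\{g:p_G(g)\ge L^{-(1-\eta)}\}$. Then $|\Gamma|\le L^{1-\eta}$, and $G\in\Gamma$ with probability $1-o(1)$ by the law of large numbers. When $G\in\Gamma$, the value $V_\tau$ lies in the set

$$A(Y_\tau)=\{F_d(Y_\tau+g):g\in\Gamma,\ Y_\tau+g\in P^n\},$$

which has at most $L^{1-\eta}$ elements.

The label $E_{\tau+1}$ is independent of $(Y_\tau,V_\tau,G)$. So, with probability at least $1-2\varepsilon$, we have both $G\in\Gamma$ and $E_{\tau+1}\in J_{A(Y_\tau)}(V_\tau)$. In that event, Lemma 12 lets us recover $E_{\tau+1}$ from $(Y_\tau,V_{\tau+1})$. Fano's inequality gives

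$$H(E_{\tau+1}\mid Y_\tau,V_{\tau+1})\le1+2\varepsilon\log d .$$

The pairs $(V_\tau,E_{\tau+1})$ and $(V_{\tau+1},E_{\tau+1})$ determine each other, so $H(Y_\tau,V_{\tau+1},E_{\tau+1})=\Psi_\tau+\log d$. Therefore

$$H(Y_\tau,V_{\tau+1})\ge\Psi_\tau+(1-2\varepsilon)\log d-1. \tag{6}$$

*Charge removes little entropy.* For $z\ge0$, write $|z|$ for the sum of its coordinates. For every $g\in\mathbb Z^n$ we have $p_G(g+z)\ge\lambda^{|z|}p_G(g)$. The distribution of $(Y_{\tau+1},V_{\tau+1})$ is

$$p(y,v)=\sum_x\Pr(X_{\tau+1}=x,\,V_{\tau+1}=v)\,p_G(x-y),$$

so it satisfies $p(y-z,v)\ge\lambda^{|z|}p(y,v)$.

Now $Y_\tau=Y_{\tau+1}-(X_{\tau+1}-X_\tau)$, and $X_{\tau+1}-X_\tau\ge0$. Since entropy is at most cross-entropy,

$$H(Y_\tau,V_{\tau+1})\le\mathrm E\big[-\log p(Y_\tau,V_{\tau+1})\big]\le\Psi_{\tau+1}+\log(1/\lambda)\,\mathrm E|X_{\tau+1}-X_\tau|. \tag{7}$$

Combine (6) and (7), and sum over $0\le\tau<t$. The total charge added is at most $n(q-1)$. Using (5), we obtain

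$$t\big((1-2\varepsilon)\log d-1\big)\le n(q-1)\log(1/\lambda)+n\log q-\log L .$$

Taking $\varepsilon$ small and $\lambda$ close to $\lambda_R$ proves the theorem. ∎

### C. Comparison of the Bounds

Recall from (2) that $C(R)=-\log(1-2^{-R})$.

**Corollary 14.** *For flash memory, the following hold.*

1. *For fixed $R$ and $q\to\infty$, we have $U(R)/(q-1)\to C(R)$ and $\limsup\overline U(R)/U(R)\le e$.*
2. *For fixed $q$ and $R\to0$, we have $\overline U(R)/U(R)\to1$.*
3. *For all $q$ and $R$, we have $U(R)-o(1)\le t^*\log\Delta/n\le100\,U(R)+o(1)$.*

*Proof:* We first show that

$$\log(1/\lambda_R)\le e\,C(R). \tag{8}$$

The function $\psi(u)=-\ln(1-e^{-u})$ is decreasing and is its own inverse. With $\lambda_R=e^{-u}$, the equation $h(\lambda_R)=R$ reads $R\ln2=\psi(u)-u\psi'(u)$.

The function $s\mapsto\psi(e^s)$ is convex, because its derivative at $s=\ln u$ is $-u/(e^u-1)$, which increases with $u$. Evaluating its tangent line at $\ln u-1$ gives $\psi(u)-u\psi'(u)\le\psi(u/e)$. Applying $\psi$ yields $u/e\le\psi(R\ln2)=C(R)\ln2$, which is (8).

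Write $U=U(R)$ and $k=q-1$. We use the identity

$$\sum_{T\ge0}2^{S(T)}z^T=(1-z)^{-q}. \tag{9}$$

1) Taking $z=2^{-R}$ in (9) gives $U\le qC(R)$. Taking $T=\lceil k/(2^R-1)\rceil$ in (1) and using Stirling's formula gives $U\ge k(C(R)-o(1))$. The claim now follows from (8).

2) For $R<1$, take $T=k\lfloor1/R\rfloor$. Then $2^{S(T)}\ge(1+T/k)^k\ge R^{-k}$, so

$$U\ge k(\log(1/R)-1). \tag{10}$$

As $\lambda\to0$ we have $h(\lambda)\sim\lambda\log(1/\lambda)$. Hence $\overline U(R)\sim k\log(1/R)$ as $R\to0$. Finally, $U\le\overline U(R)$ by Theorems 6 and 13.

3) The lower bound is Theorem 6. For the upper bound, Corollary 11 allows us to assume $R\le S(2)/2$. Then

$$U\ge\log q-R\ge\tfrac12\log\tfrac{2q}{q+1}>\tfrac15 .$$

Taking $z=2^{-R-1}$ in (9) gives $2^{qC(R+1)}\le1+2^U$, so $qC(R+1)\le U+1$.

If $R\ge1$, then $C(R)\le2^{1-R}\le3C(R+1)$, and so $kC(R)\le3(U+1)$. If $R<1$, then $C(R)\le\log(2/R)$ and $k\le(U+1)/C(2)\le2.5(U+1)$. In this case (10) gives $kC(R)\le U+2k\le6(U+1)$.

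In both cases $kC(R)\le36U$. By (8), $\overline U(R)\le(36e+1)U<100U$, and Theorem 13 applies. ∎

**Example 15.** Let $\mathcal D$ be the de Bruijn graph, without its loops, on words of length $D=\lfloor\log L/\log\Delta\rfloor$ over $\Delta$ symbols. Its reachable sets grow as fast as the degree permits.

Store each symbol in its own group of cells, in base $c=\lfloor2^R\rfloor+1$. Let each rewrite overwrite the oldest symbol, using the next $c$ levels of its group, and keep a counter as before. This code supports $D(\lfloor q/c\rfloor-1)$ rewrites. For large $R$ and $q\gg2^R$, it absorbs about $Rq2^{-R}$ update bits per cell.

By Theorem 13 and (8), a random graph with the same parameters permits at most about $(e\log e)\,q2^{-R}$. The ratio is of order $R$, which is unbounded. Thus no bound based only on the growth of reachable sets can determine the number of rewrites up to a constant factor. □

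## VI. Concluding Remarks

We determined the capacity of the generalized rewriting model for local encoders, for every storage rate and every partially ordered cell. It equals the best $T$-write sum-capacity after subtracting $T$ copies of the data. The anchors of a trajectory code are therefore an unavoidable cost for such encoders. The same formula holds for all codes at high rates, and for flash memory it holds within an absolute constant at the remaining rates.

We conjecture that $t^*\log\Delta=(U(R)+o(1))n$ at every rate. A counterexample would need an encoder that is not local, one that uses distant parts of the graph together with, or in place of, advice. The exact capacity for bounded $\Delta$, where each rewrite must still raise at least one cell, and the capacity with noisy cells also remain open.
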